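# Exact reentrant phase boundary of a six-species predator-prey model at large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the six-species predator-prey game with two defensive alliances when the degree $z$ is large and the mutation probability $P$ is of order $1/z$. Mean-field theory has no transition in this model. We prove that the first correction to it, which we control uniformly in time, produces one. On small-world networks made of cliques and a fraction $\alpha$ of random shortcuts, the phase boundary in the limit $z\to\infty$ is
$$zP_c=\frac{5\alpha}{13}+\frac{5(1-\alpha)}{12-6\alpha+7\alpha^2}.$$
This function is not monotonic, so the transition is reentrant. The transition is continuous, with order parameter exponent $\beta=3/2$, and in the ordered phase the two alliances lead in turn. On random regular graphs we prove that order persists for all $0<zP<5/13$. On $d$-dimensional hypercubic lattices the same theory holds up to times of order $d$, and the uniform state loses stability at $P\simeq5/(26d)$, to oscillations and not to a static alliance.

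## I. Introduction

A spin system in which every vertex has many neighbors is usually described well by mean-field theory. This can fail when the mean-field equations have conserved quantities, because arbitrarily weak correlations then decide the long-time behavior. Predator-prey games with cyclic food webs are of this kind.

For three species, simulations show that shortcuts induce global oscillations [1,2], and the pair approximation predicts that oscillations grow [1]. A similar Hopf bifurcation was found for finite populations coupled by migration [3]. Szabó and Czárán [4] introduced a six-species game with mutation in which one of two cyclic triples, the defensive alliances, takes over the square lattice. Kim *et al.* [5] simulated this defensive alliance process (DAP) on Watts-Strogatz networks [6]. They saw a discontinuous transition with oscillations on both sides, and found no transition in mean-field theory.

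Han, Park, and Kim [7] then found numerically that the transition is reentrant in the rewiring probability and in the dimension. They conjectured that it is discontinuous for $d\ge6$. Their cluster approximation was limited to two dimensions, and they left open the problem of a theory for highly connected systems.

In the present work we construct such a theory, with proofs. The appropriate limit is $z\to\infty$ with $zP$ fixed. It gives an exact phase boundary, the order of the transition, its exponent and amplitude, and a proof of reentrance. We know of no earlier exact critical point or proof of a transition for the DAP. We use the order parameter of Ref. [7], and the transition we locate is the first one met as $P$ is lowered. It is different from the jump seen at small degree and much smaller $P$, which we do not derive.

Rigorous mean-field bounds on networks, such as those of Refs. [8,9], concern the leading order. Here the $1/z$ term is needed for times of order $z$ and beyond. Two known tools enter the proof. One is the spectral bound for functions of independent variables on trees [10,11]. The other is averaging over closed orbits [12], which was applied to well-mixed cyclic games in Ref. [13].

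The paper is organized as follows. Section II defines the model and states the results. Section III derives them from a closed pair of equations for densities and correlations. Section IV is a summary, and the Appendix proves the closure.

## II. Defensive alliance process

Each vertex of a $z$-regular graph carries a species $i\in\mathbb Z_6$, and $i$ preys on $i+1$ and $i+2$. With probability $P$, an updated vertex mutates into one of its two predators. Otherwise it meets a random neighbor, and the predator, if there is one, replaces the prey.

We update each vertex at rate $1/[2(1-P)]$. Each predator neighbor then invades a vertex at rate $1/z$, and each of the two mutations occurs at rate $\varepsilon=P/[4(1-P)]$. Throughout,
$$p=zP>0$$
is fixed.

The vertices start independently, with a density vector $c^0$ whose entries are positive. Let $c(t)$ be the density vector in the infinite system, and let $c^*=(1/6,\dots,1/6)$. With $\zeta=e^{\mathrm i\pi/3}$ and $\hat c_k=\sum_ic_i\zeta^{-ik}$, put
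$$Z=\hat c_1,\qquad Y=\hat c_2,\qquad M=\hat c_3=(c_0+c_2+c_4)-(c_1+c_3+c_5).$$
The order parameter $m$ of Ref. [7] is the long-time average of $|M|$.

Limits are taken in the order: system size, time, degree. Thus "$m\to x$" means that the upper and lower limits of $T^{-1}\int_0^T|M|\,dt$ as $T\to\infty$ both tend to $x$ as $z\to\infty$. We say that $c(t)$ *settles on* a set $O$ if $\lim_{z\to\infty}\limsup_{t\to\infty}\operatorname{dist}(c(t),O)=0$.

### A. DAP in small-world networks

Fix $0<\alpha\le1$ and put $\lambda=1-\alpha$. For $\alpha<1$, divide the vertices into cliques of size $n=\lceil\lambda z\rceil$ and add a random $(z-n+1)$-regular graph of shortcuts. For $\alpha=1$, take a random $z$-regular graph.

The infinite system is the local limit of these networks. For $\alpha<1$ it is the Cayley graph of the free product of $\mathbb Z_n$ and $z-n+1$ copies of $\mathbb Z_2$, in which the cliques are joined in a treelike way. For $\alpha=1$ it is the Bethe lattice.

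**Theorem 1.** Let
$$p_c(\alpha)=\frac{5\alpha}{13}+\frac{5(1-\alpha)}{12-6\alpha+7\alpha^2}.\tag{1}$$
For each $\alpha\in(0,1]$ there are $\Delta>0$ and a neighborhood $\mathcal U$ of $c^*$ such that the following holds for $c^0\in\mathcal U$.

(i) If $p\ge p_c$, then $c(t)$ settles on $c^*$ and $m\to0$.

(ii) If $p_c-\Delta<p<p_c$ and $Z(c^0)\ne0$, then $c(t)$ settles on a closed orbit $O_p$ that does not depend on $c^0$, and
$$m\to\frac{2}{3\pi}\left(\frac{p_c-p}{\Lambda(\alpha)}\right)^{3/2}\bigl[1+O(p_c-p)\bigr].\tag{2}$$
The time average of $M$ itself tends to zero. The constant $\Lambda(\alpha)>0$ is given in Eq. (14), and $\Lambda(1)=0.5272\ldots$

Equation (1) takes the following values.

| $\alpha$ | $0^+$ | $1/20$ | $1/4$ | $1/2$ | $1$ |
|---|---|---|---|---|---|
| $p_c$ | $5/12\approx0.417$ | $0.425$ | $799/1820\approx0.439$ | $0.425$ | $5/13\approx0.385$ |

**Corollary (reentrance).** Fix $p$ slightly below $799/1820$, and take $c^0$ close to $c^*$ with $Z(c^0)\neq0$. Then the limit of $m$ is zero at $\alpha=1/20$, positive at $\alpha=1/4$, and zero again at $\alpha=1$.

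### B. DAP in random regular graphs

At $\alpha=1$ we can also treat parameters and initial states far from the critical point.

**Theorem 2.** Let $\alpha=1$, and let $c^0$ be any density vector with positive entries.

(i) If $0<p<5/13$ and $Z(c^0)\ne0$, then $|Z(t)|$ and $m$ are bounded below by a positive constant, uniformly in $t$ and in large $z$.

(ii) If $p>16/3$, then $c(t)$ settles on $c^*$.

We shall see that $Z\neq0$ means that the densities oscillate.

### C. DAP in high-dimensional regular lattices

**Theorem 3.** Consider $\mathbb Z^d$, with $z=2d$. Fix $p$ and a compact set of positive initial densities. There is $\tau_0>0$ such that, for $\tau=t/z\le\tau_0$, the densities obey the averaged equation (10) of the Bethe lattice. In particular, the following statements hold in the limit $d\to\infty$.

(i) If $Z(c^0)=0$, then $M=M(0)e^{-p\tau/2}$. A static alliance therefore decays for every $p>0$.

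(ii) The squared amplitude of a small oscillation around $c^*$ is multiplied by $\exp\{[5/13-p+O(|c^0-c^*|)]\tau\}$.

(iii) For $p$ slightly below $5/13$, the orbit $O_p$ of Theorem 1 with $\alpha=1$ is preserved, and it is attracting for the averaged equation.

## III. Large-degree calculation

Below, $\kappa$ denotes positive constants independent of $z$ and $t$.

### A. Mean-field orbits

Define the bilinear map
$$\Phi(x,x')_i=(x_{i+1}+x_{i+2})x'_i-x_i(x'_{i-1}+x'_{i-2}).$$
Mutation contributes $\varepsilon\Phi(c,\mathbf 1)$ to $\dot c$. Without mutation, the mean-field equation is $\dot c=F(c)=\Phi(c,c)$. Equivalently, $\dot c_i=c_ir_i$, where
$$r_i=(Ac)_i=c_{i+1}+c_{i+2}-c_{i-1}-c_{i-2}.$$
Put $\omega=\mathrm i\sqrt3$. The numbers $\nu_k=\zeta^k+\zeta^{2k}$ equal $2,\omega,-1,0,-1,-\omega$ for $k=0,\dots,5$, and the mean-field equation reads
$$\dot Z=\tfrac\omega3(Z-\bar ZY),\qquad \dot Y=\tfrac\omega3(Z^2-\bar ZM),\qquad \dot M=\tfrac\omega3(ZY-\bar Z\bar Y).\tag{3}$$
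Since $|Y|<1$, the equilibria are exactly the points with $Z=0$.

All other orbits are closed. To see this, write $c_{2j}=q_je^{\theta_j}$ and $c_{2j+3}=q_je^{-\theta_j}$ for $j\in\mathbb Z_3$. Then the $q_j$ and $\sum\theta_j$ are constant, and
$$\dot\theta_j=\partial_{j+1}\mathcal H-\partial_{j-1}\mathcal H,\qquad \mathcal H=2\sum_j q_j\cosh\theta_j .$$
This is a planar Hamiltonian flow with a strictly convex Hamiltonian. By the Morse lemma, its period is a smooth function of $c$, including at the equilibria. Rescaling time by the period gives a smooth circle action on the open simplex.

We call a smooth function that is constant on orbits an *invariant*. An example is
$$I(c)=-\tfrac16\sum_i\ln(6c_i)\ge0 .$$
We work in $\mathcal K=\{I\le I_0\}$. Here $I_0$ is arbitrary if $\alpha=1$, and sufficiently small if $\alpha<1$. Lattices are included in the case $\alpha=1$.

### B. Correlations and the slow drift

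Define $Dx=\Phi(x,c)$, $Bx=\Phi(c,x)$, and
$$J_u=D+(1-u)B,\qquad C=\operatorname{diag}(c)-cc^T,\qquad(\mathcal Ah)_i=\sum_kA_{ik}h_{ik}.$$

**Lemma 1.** Suppose that $c(t)\in\mathcal K$ and that $|\dot c-F(c)|$ is small enough. For $u\in\{1,\alpha\}$, the equation $\dot x=J_ux$ contracts zero-sum vectors exponentially, in a quadratic norm uniformly equivalent to the Euclidean one.

*Proof.* If $\dot c=F$ and $\dot x=Dx$, then
$$\frac{d}{dt}\sum_i\frac{x_i^2}{c_i}=-\sum_{i\to k}c_ic_k\Bigl(\frac{x_i}{c_i}-\frac{x_k}{c_k}\Bigr)^2,\tag{4}$$
where the sum runs over the twelve predator-prey pairs. The food web is connected, so the right side is at most $-\kappa|x|^2$. A deviation of $\dot c$ from $F$ adds $O(|\dot c-F|\,|x|^2)$.

The matrix $J_\alpha(c^*)$ is circulant, and its eigenvalues on zero-sum vectors have real parts $\alpha(\operatorname{Re}\nu_k-2)/6\le-\alpha/3$. Hence $J_\alpha$ contracts the Euclidean norm near $c^*$. ∎

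**Proposition 1.** There are symmetric matrices $h_1(t)$ and $h_\alpha(t)$, with zero row sums and $h_u(0)=-C$, such that
$$\dot c=\Bigl(1-\frac{\alpha+\lambda/\alpha}{z}\Bigr)F+\frac1z\Bigl[\frac p4\Phi(c,\mathbf 1)+\alpha\mathcal Ah_1+\frac\lambda\alpha\mathcal Ah_\alpha\Bigr]+O(z^{-2}),\tag{5}$$
$$\dot h_u=J_uh_u+h_uJ_u^T+(F\cdot\nabla)C+O(z^{-1/2}).\tag{6}$$
The errors are uniform for as long as $c(t)$ stays in $\mathcal K$. On $\mathbb Z^d$ we also require $t\le\tau_0z$, for some $\tau_0>0$.

The proof is in the Appendix. The source term in Eq. (6) vanishes at every mean-field equilibrium. This is why correlations do not support a static alliance at order $1/z$.

Along each mean-field orbit, Eq. (6) without its error term has a unique periodic solution $H_u(c)$, by Lemma 1. It is smooth in $c$, because it is the fixed point of a smooth family of affine contractions. It vanishes where $Z=0$. Lemma 1 also gives $h_u-H_u(c(t))=O(z^{-1/2}+e^{-\kappa t})$. Set
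$$W=\frac p4\Phi(c,\mathbf 1)+\alpha\mathcal AH_1+\frac\lambda\alpha\mathcal AH_\alpha,\tag{7}$$
and for an invariant $\phi$ define
$$\mathcal D\phi=\langle W\cdot\nabla\phi\rangle,\tag{8}$$
where $\langle\cdot\rangle$ is the time average over the orbit through $c$.

Since the circle action is smooth, the equation $F\cdot\nabla\chi=\mathcal D\phi-W\cdot\nabla\phi$ has a smooth solution $\chi$. Therefore
$$z\frac d{dt}\Bigl[\phi(c)+\frac{\chi(c)}z\Bigr]=\mathcal D\phi(c)+O(z^{-1/2}+e^{-\kappa t}).\tag{9}$$

Let $\varphi_\tau$ be the flow of the vector field obtained by averaging $W$ over the circle action. It commutes with that action, so $\phi\circ\varphi_{\tau-t/z}$ is an invariant for each $t$. Applying Eq. (9) to it gives, on bounded intervals of $\tau$,
$$\phi(c(z\tau))=\phi(\varphi_\tau c^0)+O(z^{-1/2}).\tag{10}$$

### C. Expansion around the uniform state

Let $\tilde Z$ be the first harmonic of $Z$ under the circle action, and let $\tilde Y=\langle Y\rangle$ and $\tilde M=\langle M\rangle$. They agree with $Z,Y,M$ to first order, so they are coordinates near $c^*$. The action rotates $\tilde Z$ and fixes the other two. Put
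$$s=|\tilde Z|^2,\qquad\rho=|\tilde Y|^2+\tilde M^2.$$

A cyclic shift of the species multiplies $(\tilde Z,\tilde Y,\tilde M)$ by $(\zeta,\zeta^2,-1)$. On the surface $\rho=0$ it is therefore a shift by one sixth of a period. This has two consequences there. First, $\mathcal D\tilde Y=\mathcal D\tilde M=0$. Second, a Fourier component of total index $k$ contains only harmonics congruent to $k$ modulo 6.

We now compute $\mathcal DI$ on this surface. Equation (3) gives
$$Z=\tilde Z+O(s^{5/2}),\qquad Y=\tfrac12\tilde Z^2+O(s^2),\qquad M=\tfrac13\operatorname{Re}\tilde Z^3+O(s^{5/2}),\tag{11}$$
and $6\,d\tilde Z/dt=\omega[2-s+O(s^2)]\tilde Z$.

The three conserved products $c_ic_{i+3}$ are all equal to $e^{-2I}/36$ on the surface. A variation of $c$ therefore changes $I$ by
$$\delta I=e^{2I}\bigl[2\operatorname{Re}(\bar Z\,\delta Z)-2\operatorname{Re}(\bar Y\,\delta Y)+M\,\delta M\bigr].$$
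The mutation term of $W$ has $\delta\hat c_k=\frac p4(\nu_k-2)\hat c_k$. It contributes $-p[s-\frac38s^2+O(s^3)]$ to the bracket.

For the other terms, write $H_{kl}$ for the Fourier components of $H_u$. The term $\mathcal AH_u$ has
$$\delta Z=-\tfrac\omega3H_{25},\qquad\delta Y=\tfrac\omega3(H_{11}-H_{35}),\qquad M\,\delta M=O(s^3).$$
To the required order,
$$H_{25}=(a+a_3s)\tilde Z,\quad H_{34}=b\tilde Z,\quad H_{11}=e_0\tilde Z^2,\quad H_{35}=e\tilde Z^2,\quad H_{15}=f_1s,\quad H_{24}=f_2s .$$
Insert these in Eq. (6), using $H_{-k,-l}=\bar H_{kl}$, $\hat C_{kl}=\hat c_{k+l}-\hat c_k\hat c_l$, and
$$6\,\widehat{(J_ux)}_j=\sum_{k+l=j}\bigl[\nu_l-\nu_{-k}+(1-u)(\nu_k-\nu_{-l})\bigr]\hat c_k\hat x_l .$$
With $\gamma=2-u$, comparison of coefficients gives
$$\begin{aligned}
[5u+(4-u)\omega]\,a&=2\omega,\\
(5u+2\omega)\,b&=2\omega,\\
2u(2+\omega)\,e_0&=-2\omega,\\
[4u+(6-u)\omega]\,e&=2\omega+(\gamma\omega-u)(a+b),\\
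4uf_1&=-2\operatorname{Re}[(u+\gamma\omega)a],\\
6uf_2&=-2\operatorname{Re}[\gamma\omega(2a+b)],\\
[5u+(4-u)\omega]\,a_3&=-2\omega+\omega a+2\gamma\omega f_1+(\gamma\omega-u)f_2-\gamma\omega e+\tfrac12u\bar b .
\end{aligned}\tag{12}$$

Write complex numbers as $X=X'+X''\omega$ with $X',X''$ real. Put $x=(48-24u+28u^2)^{-1}$ and $y=(12+25u^2)^{-1}$. Then
$$a=[6(4-u)+10u\omega]x,\qquad b=(12+10u\omega)y,\qquad e_0''=-\frac2{7u},$$
$$f_1=(18-12u)x,\qquad f_2=10\gamma(2x+y).$$
The last line of Eq. (12) yields
$$\Xi:=2a_3''-e''=2uxQ-10ux\gamma\,e'-[1+6x\gamma(4-u)]\,e'',$$
$$Q=-10+(1160-1000u+240u^2)x+(256-254u+35u^2)y .$$
The contribution of $\mathcal AH_u$ to the bracket is
$$2a''s+(2a_3''-e''+e_0'')s^2+O(s^3)=20ux\,s+\Bigl(\Xi-\frac2{7u}\Bigr)s^2+O(s^3).$$

Now add $u=1$ and $u=\alpha$ with the weights in Eq. (7). The coefficient of $s$ is $20\alpha/52+20\lambda x|_{u=\alpha}$, which is $p_c(\alpha)$. Hence
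$$\mathcal DI=s\,[1+O(s)]\,\bigl[p_c-\Lambda s+O(s^2)-p\bigr],\tag{13}$$
where
$$\Lambda(\alpha)=\alpha L(1)+\frac{1-\alpha}\alpha L(\alpha),\qquad L(u)=\frac2{7u}-\Xi-\frac{15}2ux .\tag{14}$$
At $u=1$ we have $Q=-17/13$ and $e=(1710+1314\omega)/6253$, so that $L(1)=2400135/4552184$.

**Lemma 2.** $L(u)>0$ for $0<u\le1$.

*Proof.* Put $X=a+b$. Then $X'>0$ and $0<uX''\le\frac{10}{52}+\frac{10}{37}<\frac12$. The right side $N$ of the equation for $e$ satisfies
$$N'=-uX'-3\gamma X''<0,\qquad N''=2+\gamma X'-uX''>\tfrac32+X'.$$
Up to a common positive factor,
$$e''=4uN''-(6-u)N'>0,$$
$$e'=4uN'+3(6-u)N''>-4X'-12+15\left(\tfrac32+X'\right)>0 .$$
So $\Xi\le2uxQ$, and $uL\ge\frac27-2xu^2(Q+\frac{15}4)$.

Both quadratics in $Q$ are positive on $[0,1]$. Also $x\le7/300$ and $uy\le1/34.6$. Therefore
$$u^2\left(Q+\tfrac{15}4\right)\le u(7.4+13.5u-22.3u^2+5.6u^3)\le u(18.5-14.3u)<6 .$$
The middle step bounds a cubic that is concave on $[0,1]$ by its tangent at $u=1$. It follows that $uL>\frac27-\frac{84}{300}>0$. ∎

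### D. Proof of Theorems 1 and 3

We have $\mathcal D\tilde Y=\mathcal D\tilde M=0$ on $\rho=0$. On $Z=0$ only mutation acts, so that $\mathcal D\tilde Y=-\frac{3p}4\tilde Y$ and $\mathcal D\tilde M=-\frac p2\tilde M$ there. Hence, in a neighborhood of $c^*$ and for all $p\ge p_c/2$,
$$\mathcal D\rho\le-p\rho/2 .$$

The invariant $\mathcal Ds$ is affine in $p$ and vanishes at $s=0$. Since $I=s+O(s^2)$ on $\rho=0$, Eq. (13) shows that
$$\mathcal Ds=s\,\Theta\,(\Psi-p),\qquad\Theta(c^*)=1,\qquad\Psi|_{\rho=0}=p_c-\Lambda s+O(s^2).\tag{15}$$
Here $\Theta$ and $\Psi$ are smooth functions of $(s,\tilde Y,\tilde M)$ that do not depend on $p$.

By Lemma 2, $\Lambda>0$. Choose $s_0$ so small that $\Psi|_{\rho=0}$ decreases strictly on $[0,s_0]$. Then choose $\rho_0$ and $\Delta$ so small that $\Psi<p_c-\Delta$ whenever $s=s_0$ and $\rho\le\rho_0$. We may assume that the closure of $\mathcal U=\{s<s_0,\ \rho<\rho_0\}$ lies in the interior of $\mathcal K$. For $p>p_c-\Delta$, the averaged drift points strictly inward on the boundary of $\mathcal U$. By Eq. (9), for large $z$ the trajectory never leaves $\mathcal U$, and so Eq. (9) holds for all times.

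Applying Eq. (9) to $\rho$ gives $\rho\le\rho(0)e^{-pt/2z}+O(z^{-1/2})$. If $p\ge p_c$, then $\mathcal Ds<0$ at $\rho=0$ for every $s\in(0,s_0]$. This proves Theorem 1(i).

If $p_c-\Delta<p<p_c$, then $\mathcal Ds$ at $\rho=0$ changes sign once, from positive to negative, at
$$s_p=(p_c-p)/\Lambda+O((p_c-p)^2).$$
It takes a bounded interval of $\tau=t/z$ for $\rho$ to fall below any given level. During that interval $s$ stays bounded away from zero, because $s(0)>0$ and $\mathcal Ds=O(s)$. Afterwards Eq. (9) drives $s$ into any given neighborhood of $s_p$ and keeps it there. Thus $c(t)$ settles on $O_p=\{s=s_p,\ \rho=0\}$.

Since $\dot c=F+O(1/z)$, time averages converge to averages over $O_p$. By Eq. (11), $\langle|M|\rangle=\frac2{3\pi}s_p^{3/2}[1+O(s_p)]$, while $\langle M\rangle=\tilde M=0$. This proves Theorem 1(ii).

On $\mathbb Z^d$, decrease $\tau_0$ if necessary so that $c(t)$ stays in $\mathcal K$. Then Eq. (10) holds, and the three statements of Theorem 3 follow from $H_1=0$ on $Z=0$ and from Eq. (15). ∎

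### E. Proof of Theorem 2

We first bound $\mathcal DI$ on the whole simplex. Put $\mu_j=c_{2j}+c_{2j+3}$. In the coordinates $x_i/\sqrt{c_i}$, the sum on the right of Eq. (4) is the quadratic form of
$$\Sigma=1-\sum_j\mu_j\mathbf n_j\mathbf n_j^T$$
on the orthogonal complement of $\sqrt c$. Here $\mathbf n_j$ is the unit vector of that complement supported on the neutral pair $\{2j,2j+3\}$.

Let $X_{ik}=(H_1)_{ik}/\sqrt{c_ic_k}$. In these coordinates the source in Eq. (6) is the compression $E$ of $\operatorname{diag}(r)$ to the same complement. Averaging the time derivative of $\operatorname{tr}X^2$ gives
$$\langle\operatorname{tr}X\Sigma X\rangle=\langle\operatorname{tr}EX\rangle.\tag{16}$$

Put $R_{ik}=A_{ik}(c_i-c_k)/(2\sqrt{c_ic_k})$ and $V=\langle\operatorname{tr}R^2\rangle$. Since $r_i/c_i=-\frac d{dt}c_i^{-1}$, we have $\langle r_i/c_i\rangle=0$. Using this in Eq. (8), we obtain
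$$6\,\mathcal DI=\langle\operatorname{tr}RX\rangle-\tfrac p4V,\qquad\operatorname{tr}R^2=\tfrac12\sum_{i\to k}\frac{(c_i-c_k)^2}{c_ic_k}.$$

In an eigenbasis of $\Sigma$ containing the $\mathbf n_j$, we have $\operatorname{tr}X\Sigma X=\sum w_{ab}X_{ab}^2$, where $w_{ab}$ is the mean of two eigenvalues. All these weights are at least $1/2$, except possibly the weights $1-\mu_j$ of the entries $(\mathbf n_j,\mathbf n_j)$. Those entries of $R$ vanish. With $\mathcal E=\sum E_{ab}^2/w_{ab}$, Eq. (16) and the Cauchy-Schwarz inequality give
$$6\,\mathcal DI\le\sqrt{2V\langle\mathcal E\rangle}-\tfrac p4V.\tag{17}$$

Now $|r|=2|Z|\le2$ and $|\mathbf n_j^TE\mathbf n_j|\le|r_{2j}|\le1-\mu_j$. Hence $\mathcal E\le2|r|^2+\sum_j(1-\mu_j)\le10$. Also $V\to\infty$ as $I\to\infty$. For every $p>0$, therefore, $\mathcal DI<0$ when $I$ is large. By Eq. (9), $c(t)$ stays forever in a fixed set $\mathcal K$.

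*Part (ii).* A set of one, two, or three species has at least 4, 6, or 6 food-web links to its complement, respectively. The sum of $\zeta^{-i}$ over the set has modulus at most $1$, $\sqrt3$, or $2$. Decomposing $c$ into level sets gives $|Z|\le\frac13\sum_{i\to k}|c_i-c_k|$. Moreover,
$$\sum_{i\to k}c_ic_k=\mu_0\mu_1+\mu_1\mu_2+\mu_2\mu_0\le\min_j(1-\mu_j).$$
The Cauchy-Schwarz inequality then yields $\mathcal E\le|r|^2/\min_j(1-\mu_j)\le\frac89\operatorname{tr}R^2$. So Eq. (17) gives $6\,\mathcal DI\le(\frac43-\frac p4)V$. For $p>16/3$ this is negative except at $c^*$, and Eq. (9) proves (ii).

*Part (i).* At any equilibrium, the linearization of Eq. (3) turns $Z$ counterclockwise along an ellipse. Hence $(\tilde Z,\tilde Y,\tilde M)$ are coordinates near the whole of $\{Z=0\}\cap\mathcal K$, and $\mathcal Ds/s$ extends smoothly to this set. On it, for some constant $k_1$,
$$\mathcal Ds/s\ge\tfrac5{13}-p-k_1\sqrt\rho,\qquad\mathcal D\rho\le-p\rho .$$
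For large $k_2$, the invariant $\phi=se^{-k_2\rho}$ therefore satisfies $\mathcal D\phi\ge\kappa\phi$ in a neighborhood of the set. By Eq. (9), a trajectory with $Z(c^0)\ne0$ stays at a positive distance from $Z=0$, uniformly in large $z$.

By compactness, it remains to show that $\langle|M|\rangle>0$ on every nonconstant orbit. Suppose instead that $M\equiv0$. Equation (3) shows that $U=ZY$ is real and that
$$\dot U=\tfrac\omega3\bigl(U+Z^3-U^2\bar Z^3/|Z|^4\bigr).$$
Since $\dot U$ is real, $U+(1-U^2/|Z|^4)\operatorname{Re}Z^3\equiv0$. The argument of $Z$ increases strictly because $|Y|<1$, so $\operatorname{Re}Z^3=0$ at some time. At that time $U=Y=0$ and $\dot U=\frac\omega3Z^3$. Differentiating the identity gives $\dot U=-\omega Z^3$ instead. As $Z\ne0$, this is a contradiction. ∎

## IV. Summary

We have derived the dynamics of the DAP at large degree with $zP$ fixed. At order $1/z$, correlations between neighbors have no effect on static states, including static alliances, but they amplify small oscillations. Their competition with mutation gives the phase boundary (1), which is reentrant in the fraction of shortcuts. The transition is continuous, with $\beta=3/2$. The ordered phase oscillates and treats the two alliances equally on average, like the oscillating phase simulated in Ref. [5].

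The results have the following limits.

- They are asymptotic in $z$, and the small-world networks are built on cliques, not on rings or square lattices.
- Theorem 1 concerns initial states near the uniform one. For $\alpha=1$ and $p\le16/3$, we have not excluded further attractors of large amplitude.
- On $\mathbb Z^d$ the proof covers times up to a constant multiple of $d$, and not the stationary state.

In particular, the conjecture of Ref. [7] on a discontinuous alliance transition for $d\ge6$ remains open. On random regular graphs of large degree, our results show that any such jump reached by lowering $P$ from the uniform state must come after the continuous transition found here.

## Appendix: Closure of the hierarchy

We prove Proposition 1. Let $\eta_x\in\mathbb R^6$ be the indicator vector of the species at $x$, and let $\xi=\eta-c$. A *field* $X_x$ is a function of the configuration that is covariant under the group of the graph. Write $\|X\|=(\mathbb E|X_x|^2)^{1/2}$, and let $\|X\|_*$ be its supremum over the allowed time interval. The symbol $\lesssim$ hides constants independent of $z$ and $t$.

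Let $K$ be the average over neighbors, $\Pi$ the average over a clique, and $S$ the adjacency operator of the shortcuts divided by $z$. All three are self-adjoint on fields, and $zK=n\Pi-1+zS$. For $\alpha=1$, put $S=K$ and omit all clique terms. Define
$$w=S\xi,\qquad y=\Pi\xi,\qquad v=K\xi=\lambda y+w+O(1/z),\qquad G=\mathbb E\,\xi\otimes v .$$
The matrix $G$ is symmetric. The drift of $\eta_x$ is $\Phi(\eta_x,(K\eta)_x+\varepsilon\mathbf 1)$, so we have the exact equations
$$\dot c=F+\varepsilon\Phi(c,\mathbf 1)+\mathcal AG,\qquad d\xi=(D\xi+f)\,dt+d\mathcal N,\tag{A1}$$
where $f=Bv+\Phi(\xi,v)+\varepsilon\Phi(\xi,\mathbf 1)-\mathcal AG$ is centered. The martingales $\mathcal N_x$ have bounded jumps and rates, and no two of them jump together. Let $\Gamma_x$ be the conditional covariance rate of $\mathcal N_x$, and let $\Gamma=\mathbb E\Gamma_x$.

### 1. Spectral bounds

On the networks, every centered field satisfies
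$$\|SX\|\le2z^{-1/2}\|X\|.\tag{A2}$$
We recall the argument [10,11]. The field is a function of the independent initial states and clocks. Approximate it by a centered field depending on finitely many of them. The covariance of this field has finite support, so $\|S^kX\|=O(\|S\|_{\ell^2}^k)$. By the spectral theorem, $\|SX\|\le\|S\|_{\ell^2}\|X\|$. The shortcuts form regular trees of degree at most $z$, so $\|S\|_{\ell^2}\le2z^{-1/2}$ [14].

On $\mathbb Z^d$ we use a substitute. Let $X$ be centered, and suppose that the sum over $x$ of the oscillations of $X_0$ in the variable $\eta_x$ is bounded uniformly in $z$. All fields used below have this property. For fixed $\delta\in(0,1)$, $t\le\delta z/8$, and large $z$,
$$\|KX\|\le\delta\|X\|+z^{-2}.\tag{A3}$$

To prove this, note that in the standard coupling a change at $x$ affects $x'$ after time $t$ with probability at most $e^{tK}(x,x')$ [15]. Apply the martingale formula for the variance, and the Efron-Stein inequality to the initial state. This gives
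$$\|K^kX\|^2\lesssim(1+t)\,(K^{2k}e^{2tK})(0,0)=(1+t)\,\mathbb E\bigl[\sigma^{2k}e^{2t\sigma}\bigr],$$
where $\sigma$ is the mean of the cosines of $d$ independent uniform angles.

We have $\mathbb Ee^{a\sigma}\le e^{a^2/2z}$ and $(|\sigma|/\delta)^{2k}\le e^{2k(|\sigma|/\delta-1)}$. Taking $k=\lceil\delta^2z/2\rceil$ gives $\delta^{-2k}\|K^kX\|^2=O(ze^{-7\delta^2z/32})$. The operator inequality $K^2\le\delta^2+(K/\delta)^{2k}$ now proves Eq. (A3). Below, $\delta$ is a small constant and $\tau_0=\delta/8$.

### 2. Second and fourth moments

Suppose that a tensor field with zero sums in each index obeys $dX=(DX+b)\,dt+d\mathcal N'$, where $D$ acts on each index. Suppose also that the mean quadratic variation of $\mathcal N'$ grows at rate at most $q^2$. Lemma 1 and Itô's formula give
$$\|X\|_*\lesssim\|X(0)\|+\|b\|_*+q.\tag{A4}$$

On the networks, $\|w\|_*\lesssim z^{-1/2}$ by Eq. (A2). On the lattice, Eq. (A3) first gives $|\dot c-F|\lesssim\delta$, so Lemma 1 applies. Since $dw=(Dw+Sf)\,dt+S\,d\mathcal N$, Eqs. (A3) and (A4) give $\|w\|_*\lesssim z^{-1/2}+\delta\|w\|_*$. The same bound follows for small $\delta$.

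The clique average obeys
$$dy=[J_\alpha y+\lambda\Phi(y,y)+\psi]\,dt+\Pi\,d\mathcal N,$$
$$\|\psi\|\lesssim\|\Pi w\|+\|\Pi(\xi\otimes w)\|+\|y\|^2+1/z .\tag{A5}$$
Put $a_i=y_i+(1+\alpha)/6$. For $c$ near $c^*$, we have $a_i\ge\alpha/12$ in every configuration. At $c=c^*$,
$$[J_\alpha y+\lambda\Phi(y,y)]_i=\lambda F(a)_i+\frac\alpha6\bigl[\alpha(a_{i+1}+a_{i+2})+\lambda(a_{i-1}+a_{i-2})-2a_i\bigr].$$

The function $\mathcal L(y)=-\sum_i\ln[6a_i/(1+\alpha)]$ is comparable to $|y|^2$. The term $F(a)$ conserves it. The remaining term decreases it at rate at least $\kappa|y|^2$, by the inequality $x-1-\ln x\ge\kappa(x-1)^2$ applied to the ratios $a_k/a_i$. Moving $c$ away from $c^*$ adds only $O(|c-c^*|\,|y|^2)$. Therefore
$$\frac d{dt}\mathbb E\mathcal L\le-\kappa\,\mathbb E\mathcal L+O\bigl((\mathbb E\mathcal L)^{3/2}+1/z\bigr).$$
Initially $\mathbb E\mathcal L=O(1/z)$, so $\|y\|_*\lesssim z^{-1/2}$. In all cases we now have $\|f\|_*\lesssim z^{-1/2}$ and $|\dot c-F|\lesssim z^{-1/2}$.

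Both $w$ and $y$ are bounded, and they make jumps of size $O(1/z)$ at total rate $O(z)$. Apply the generator to the squares of their Lyapunov functions, $\sum w_i^2/c_i$ and $\mathcal L$. For $(X,b)=(w,Sf)$ or $(y,\psi)$, the result is at most $-\kappa|X|^4+O(|X|^2|b|+|X|^2/z+z^{-3})$. Hence
$$\bigl\||w|^2\bigr\|_*\lesssim1/z+\|Sf\|_*,\qquad\bigl\||y|^2\bigr\|_*\lesssim1/z+\|\psi\|_* .\tag{A6}$$

### 3. The forcing terms are of order $1/z$

Let $\mathcal Q$ be $K$ on the lattice and $\Pi$ on the clique networks. The squares of the entries in a row sum to $O(1/z)$ for $\mathcal Q$, and to $O(z^{-2})$ for $\mathcal QS$. Consequently $\mathcal Qw$ and $\mathcal Q(\xi\otimes w)$ have initial norm $O(1/z)$ and noise strength $q=O(1/z)$. Since $\xi_x$ and $w_x$ never jump together, Eq. (A4) gives
$$\|\mathcal Qw\|_*+\|\mathcal Q(\xi\otimes w)\|_*\lesssim\frac1z+\|\mathcal QSf\|_*+\|\mathcal Q(f\otimes w)\|_*+\|\mathcal Q(\xi\otimes Sf)\|_* .\tag{A7}$$

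On the lattice, the definition of $f$ bounds $\|Kf\|_*$ by a constant times the left side, plus $O(1/z)$. The means of $f\otimes w$ and $\xi\otimes Kf$ are $O(1/z)$, the second by self-adjointness. Applying Eq. (A3) to the centered parts and using Eq. (A6), we get $\|Kf\|_*\lesssim1/z+\delta\|Kf\|_*$. For small $\delta$, this gives $\|Kf\|_*\lesssim1/z$.

On the networks, Eq. (A2) gives $\|Sf\|_*\lesssim1/z$ directly. Equations (A5)–(A7) then give
$$\|\psi\|_*\lesssim1/z+\bigl\||y||w|\bigr\|_*\lesssim1/z+z^{-1/2}(1/z+\|\psi\|_*)^{1/2},$$
so $\|\psi\|_*\lesssim1/z$.

We have shown that the fields
$$Sf,\quad|w|^2,\quad\psi,\quad|y|^2,\quad\Pi w,\quad\Pi(\xi\otimes w)\tag{A8}$$
all have norm $O(1/z)$.

### 4. Moment equations

Write $D\circ X=DX+XD^T$, and similarly for other matrices. Since $C=\mathbb E\,\xi\otimes\xi$, Eqs. (A1) and (A8) give
$$\begin{aligned}
\dot C&=D\circ C+\Gamma+O(z^{-1/2}),\\
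\tfrac d{dt}\,z\mathbb E\,w\otimes w&=D\circ(z\mathbb E\,w\otimes w)+\alpha\Gamma+O(z^{-1/2}),\\
\tfrac d{dt}\,n\mathbb E\,y\otimes y&=J_\alpha\circ(n\mathbb E\,y\otimes y)+\Gamma+O(z^{-1/2}).
\end{aligned}\tag{A9}$$
The first two lines, their initial values, and Lemma 1 imply $z\mathbb E\,w\otimes w=\alpha C+O(z^{-1/2})$.

The third moment $\mathbb E\,\xi\otimes w\otimes w$ starts at zero and is damped by $D$ in each index. Up to permutations of the indices, its sources are
$$\mathbb E\,f\otimes w\otimes w,\qquad\mathbb E\,\xi\otimes Sf\otimes w,\qquad z^{-1}\mathbb E\,\xi_x\otimes\sum_{x'}S_{xx'}\Gamma_{x'}=z^{-1}\mathbb E\,w_x\otimes\Gamma_x .$$
Each is $O(z^{-3/2})$, and therefore so is the third moment.

Since $y$ is constant on cliques, $\mathbb E\,y\otimes w=\mathbb E\,y\otimes\Pi w$ and $\mathbb E\,y\otimes\xi\otimes w=\mathbb E\,y\otimes\Pi(\xi\otimes w)$. Both are $O(z^{-3/2})$. Consequently
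$$z\,\mathbb E\,f\otimes w=\alpha BC+O(z^{-1/2}).\tag{A10}$$

Define $g_1=(z/\alpha)\mathbb E\,\xi\otimes w$ and, for $\alpha<1$, $g_\alpha=(n\mathbb E\,y\otimes y-C)/\lambda$. Both vanish at $t=0$, and $zG=\alpha g_1+\lambda g_\alpha$ exactly. Use Eqs. (A1) and (A10) for $u=1$, and the first and third lines of Eq. (A9) for $u=\alpha<1$. In both cases,
$$\dot g_u=J_u\circ g_u+B\circ C+O(z^{-1/2}).$$

Finally, $D+B=\operatorname{diag}(r)+\operatorname{diag}(c)A$, and $A$ is antisymmetric. Therefore
$$(D+B)\circ C=2\bigl[\operatorname{diag}(F)-Fc^T-cF^T\bigr]=2(F\cdot\nabla)C .$$
It follows that $h_u=ug_u-C$ satisfies Eq. (6). Inserting $G$ in Eq. (A1), and using $\mathcal AC=-F$ and $\varepsilon=p/4z+O(z^{-2})$, gives Eq. (5). ∎
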